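\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\de}{\partial}
\newcommand{\sdif}{\mathbin{\vartriangle}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Regularity of isoperimetric-isodiametric regions]{On the optimal regularity of isoperimetric-isodiametric regions: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondino and Spadaro proved that a region minimizing the product of radius and perimeter at fixed volume in a Riemannian manifold has $C^{1,1}$ boundary near its enclosing sphere, provided the sphere is smooth. We give a simpler proof. The quadratic separation from the sphere is obtained by inspecting a maximum point of a function of the form $|\nabla w|^2-Kw$. This uses the constant mean curvature equation only away from the sphere, so that neither a Harnack inequality nor a variational inequality on the contact set is needed. The same proof applies to isoperimetric regions in any domain of class $C^{1,1}$.
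\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a complete Riemannian manifold. Denote by $|E|$ and $\Pe(E)$ the volume and the perimeter of $E\subset M$, and by $\rad(E)$ the infimum of the radii of the metric balls containing $E$ up to a null set. Following Mondino and Spadaro \cite{MS}, a minimizer of
\begin{equation}\label{e:problem}
\min\big\{\rad(E)\,\Pe(E)\;:\;E\subset M,\ |E|=V\big\},\qquad 0<V<|M|,
\end{equation}
is called an \emph{isoperimetric-isodiametric region}. Such a region presses against its smallest enclosing ball, and one is led to ask: \emph{how smooth is its boundary where the two meet?} The answer is the main regularity theorem of \cite{MS}.

\begin{theorem}[{\cite[Theorems 1.6 and 6.11]{MS}}]\label{t:main}
Let $E$ be an isoperimetric-isodiametric region, and suppose that it is contained, up to a null set, in a ball $B=B_{\rad(E)}(x_0)$ with smooth boundary. Then $\de E\setminus B_{\rad(E)-\delta}(x_0)$ is of class $C^{1,1}$ for some $\delta>0$.
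\end{theorem}

The goal of this note is to give a simpler proof of Theorem \ref{t:main}. We deduce it from the following local statement.

\begin{theorem}\label{t:domain}
Let $\Omega\subset M$ be an open set with $C^{1,1}$ boundary. Let $E\subset\Omega$ have finite volume and perimeter, and assume that $\Pe(E)\le\Pe(F)$ for every $F\subset\Omega$ with $|F|=|E|$. Then $\de E$ is a $C^{1,1}$ hypersurface in a neighborhood of each point of $\de E\cap\de\Omega$.
\end{theorem}

For $C^2$ domains see \cite[Theorem 6.15]{MS} and the earlier works of White \cite{W} and Stredulinsky--Ziemer \cite{SZ}. The extension to $C^{1,1}$ boundaries is indicated, without proof, at the end of \cite{MS}.

Let us describe the known arguments. By the theory of almost minimal boundaries, near a contact point $\de E$ is the graph of a $C^{1,\alpha}$ function $u$ lying above an obstacle $\psi$. The difficulty is to pass from $C^{1,\alpha}$ to $C^{1,1}$. The proofs we know first determine what $u$ satisfies \emph{across} the contact set $\{u=\psi\}$: a variational inequality, or an equation with bounded right hand side. Then they follow one of two routes.
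\begin{itemize}
\item One proves $W^{2,q}$ estimates and then runs the second derivative estimate of Gerhardt \cite{Ge}; see Focardi--Geraci--Spadaro \cite{FGS}.
\item One proves by a Harnack inequality that $u$ leaves $\psi$ at most quadratically, and concludes by Schauder estimates, as in the classical obstacle problem \cite{Ca}. In \cite{MS} this is done by splitting $u-\psi$ into the solutions of two Dirichlet problems. The most economical version known to us is that of Chen and Ma \cite[Lemma 2.1]{CM}, for a related problem in three-dimensional space forms. It combines a first variation bound across the contact set with Moser's local boundedness estimate and weak Harnack inequality.
\end{itemize}

We obtain the quadratic growth from the second derivative test at a single point. The idea is visible in the model case of a $C^1$ function $w\ge0$ with $\Delta w=1$ in $\{w>0\}$. The function $Q=|\nabla w|^2-Kw$ vanishes on $\{w=0\}$. At a positive interior maximum of $Q$, the identity $\nabla Q=0$ says that $K/2$ is an eigenvalue of $\nabla^2w$. Hence
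\[
\Delta Q=2|\nabla^2w|^2-K\ \ge\ \tfrac12K^2-K,
\]
which is impossible for $K>2$. So $Q\le0$ inside as soon as $Q\le0$ on the boundary. This means that $\sqrt w$ is Lipschitz, and therefore $w$ grows at most quadratically from its zeros.

In Section \ref{s:opt} we check that this computation survives for an arbitrary quasilinear elliptic equation. On the contact set it uses only the equality $\nabla u=\nabla\psi$. The analysis of the first variation on the contact set, the auxiliary Dirichlet problems and the Harnack inequality thus all disappear. The two regularity results that we quote, De Giorgi's theorem and interior Schauder theory, are used in \cite{MS} and \cite{CM} as well, and neither involves an obstacle.

\begin{remark}[Sources of the ideas]
The order of the steps (almost minimality, blow-up, quadratic growth, Schauder estimates) is that of \cite{MS}. Section \ref{s:C1a} consists of standard arguments, which we include for completeness. The comparison with a paraboloid lying below the obstacle and the final argument along segments are also standard, and both appear in \cite{CM}. Applying the maximum principle to a function of the gradient is Bernstein's method. Bounds for $|\nabla w|^2$ by a function of $w$ are well known for semilinear equations, with or without free boundary; see Modica \cite{Mo}, Alt--Phillips \cite{AP} and D\'avila--Montenegro \cite{DM}. Our contribution is the use of this device in Lemma \ref{l:growth}, which we have not found in the literature on the present problem. \hfill$\Box$
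\end{remark}

\section{Notation and preliminaries}

\subsection{Notation}
We assume $n\ge2$, since for $n=1$ the boundary of $E$ is a finite set. For sets of finite perimeter we refer to \cite{Ma}. We write $\Pe(E;W)$ for the perimeter in $W$ and $\de^*E$ for the reduced boundary. Sets are identified up to null sets, and $\de E$ is the support of the perimeter measure. As usual, an open set has smooth (or $C^{1,1}$) boundary if near each boundary point it is, in a smooth chart, the epigraph of a smooth (or $C^{1,1}$) function.

In a chart the Riemannian perimeter reads
\begin{equation}\label{e:A}
\Pe(E;W)=\int_{W\cap\de^*E}\langle A\nu,\nu\rangle^{1/2}\,d\cH^{n-1},\qquad A:=(\det g)\,g^{-1},
\end{equation}
where $\nu$ and $\cH^{n-1}$ are Euclidean. Open balls of $\R^{n-1}$ are denoted by $D_r(x)$, and $D_r:=D_r(0)$. Subscripts on $u$ and $w$ denote partial derivatives, and repeated indices are summed.

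\subsection{Two classical results}
The first is De Giorgi's regularity theorem, in the form for almost minimizers due to Tamanini \cite{Ta}; see \cite[Chapters 26 and 28]{Ma}. For variable coefficients as in \eqref{e:A}, and under weaker hypotheses than ours, see \cite[Theorem 1.1 and Sections 4, 9, 10]{Si}.

\begin{theorem}\label{t:DG}
Let $g$ be a smooth metric on a neighborhood $W$ of $0\in\R^n$, with $g(0)=\Id$. Let $E$ have finite perimeter, let $0\in\de E$, and suppose that for some $\Lambda\ge0$
\begin{equation}\label{e:Lambda}
\Pe(E;W)\le\Pe(F;W)+\Lambda\,|E\sdif F|\qquad\text{whenever } E\sdif F\subset\subset W .
\end{equation}
Then, along some sequence $r_k\downarrow0$, the sets $E/r_k$ converge in $L^1_{loc}$ to a cone $E_\infty$ which locally minimizes the Euclidean perimeter and has $0\in\de E_\infty$. If $E_\infty$ is a half-space, then $\de E$ is a $C^{1,\alpha}$ hypersurface near $0$, for some $\alpha\in(0,1)$.
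\end{theorem}

The second is the interior Schauder theory. Part (i) below is \cite[Theorem 6.2]{GT}. Part (ii) is the usual bootstrap: \cite[Theorem 8.32]{GT} applied to difference quotients, followed by \cite[Theorem 6.17]{GT}.

\begin{theorem}\label{t:Schauder}
\textup{(i)} Let $\rho\le1$ and $L=a^{ij}\de_{ij}$, with $a^{ij}\in C^{0,\alpha}(D_\rho(x))$ and $(a^{ij})\ge\lambda\,\Id$, $\lambda>0$. Then every $w\in C^3(D_\rho(x))$ satisfies
\[
|\nabla^2w(x)|\le C\Big(\rho^{-2}\sup_{D_\rho(x)}|w|+\|Lw\|_{C^{0,\alpha}(D_\rho(x))}\Big),
\]
where $C$ depends only on $n,\alpha,\lambda$ and a bound for $\|a^{ij}\|_{C^{0,\alpha}}$.

\textup{(ii)} If $\cF(x,z,\xi)$ is smooth and $\nabla^2_\xi\cF$ is positive definite, then every $C^{1,\alpha}$ weak solution of the Euler--Lagrange equation of $\int\cF(x,u,\nabla u)\,dx$ is smooth.
\end{theorem}

\section{$C^{1,\alpha}$ regularity}\label{s:C1a}

Let $\Omega$ and $E$ be as in Theorem \ref{t:domain}, and fix $p\in\de E\cap\de\Omega$. Choose co-ordinates $(x,z)\in\R^{n-1}\times\R$ centered at $p$ such that $g(0)=\Id$ and, near $p$,
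\[
\Omega=\{z>\psi(x)\},\qquad\psi\in C^{1,1},\quad\psi(0)=0,\quad\nabla\psi(0)=0 .
\]
If $\Pe(E;\Omega)=0$, then $E$ is a union of components of $\Omega$. In that case $E=\Omega$ near $p$ and there is nothing to prove. We therefore assume $\Pe(E;\Omega)>0$, and prove the following.

\begin{proposition}\label{p:graph}
Near $p$ we have $E=\{z>u(x)\}$, where $u\in C^{1,\alpha}$, $u\ge\psi$, $u(0)=0$ and $\nabla u(0)=0$. In the open set $\{u>\psi\}$ the function $u$ is smooth and solves
\begin{equation}\label{e:pde}
a^{ij}(x,u,\nabla u)\,u_{ij}=f(x,u,\nabla u),
\end{equation}
where $a^{ij}$ and $f$ are smooth near $(0,0,0)$ and $(a^{ij})$ is symmetric and positive definite.
\end{proposition}

\subsection{Removing the constraints}

\begin{lemma}\label{l:almost}
There are a neighborhood $W$ of $p$ and a smooth function $\phi$, defined near $0\in\R$ and with $\phi(0)=0$, such that
\begin{equation}\label{e:phi}
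\Pe(E)\le\Pe(F)+\phi\big(|E|-|F|\big)\qquad\text{whenever } F\subset\Omega,\ \ E\sdif F\subset\subset W.
\end{equation}
Moreover \eqref{e:Lambda} holds for some $\Lambda$.
\end{lemma}

\begin{proof}
Since $\Pe(E;\Omega)>0$, there is a smooth vector field $Y$ with compact support in $\Omega$ and $\int_E\Div Y\ne0$. Let $\Phi_t$ be its flow. The functions $t\mapsto|\Phi_t(E)|$ and $t\mapsto\Pe(\Phi_t(E))$ are smooth, and the first has non-zero derivative at $0$. Hence for small $|s|$ we can choose $t(s)$, smooth in $s$ and with $t(0)=0$, so that
\[
|\Phi_{t(s)}(E)|=|E|+s .
\]
Set $\phi(s):=\Pe(\Phi_{t(s)}(E))-\Pe(E)$, and take $W$ small and disjoint from $\spt Y$. A set $F$ as in \eqref{e:phi} agrees with $E$ near $\spt Y$, so the flow changes its volume and perimeter by the same amounts as those of $E$. Thus, for $s=|E|-|F|$, the set $\Phi_{t(s)}(F)\subset\Omega$ has volume $|E|$ and perimeter $\Pe(F)+\phi(s)$. This proves \eqref{e:phi}.

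Now let $F$ be any set of finite perimeter with $E\sdif F\subset\subset W$. Let $X$ be the normalized Riemannian gradient of $\psi(x)-z$. It is a Lipschitz unit vector field on $W$, equal to the outer normal on $\de\Omega$. Since $F\setminus\Omega\subset\subset W$, the divergence theorem for $F\cup\Omega$ and for $\Omega$, followed by the submodularity of the perimeter, gives
\[
\int_{F\setminus\Omega}\Div X\ \le\ \Pe(F\cup\Omega;W)-\Pe(\Omega;W)\ \le\ \Pe(F;W)-\Pe(F\cap\Omega;W).
\]
Applying \eqref{e:phi} to $F\cap\Omega$ and using $|\phi(s)|\le C|s|$, we get
\[
\Pe(E;W)\le\Pe(F;W)+\|\Div X\|_{L^\infty(W)}\,|F\setminus\Omega|+C\,|E\sdif(F\cap\Omega)| .
\]
Both sets on the right are contained in $E\sdif F$, and \eqref{e:Lambda} follows.
\end{proof}

\subsection{Proof of Proposition \ref{p:graph}}
By Lemma \ref{l:almost} we may apply Theorem \ref{t:DG}. Since $E\subset\Omega$, the cone $E_\infty$ is contained in $\{z>0\}$. It is classical that it must then be the whole half-space; we recall why (cf.\ the proof of \cite[Lemma 3.3]{CM}). Write $q=(x,z)$, and test the stationarity of $E_\infty$ with the field $\eta(|q|)\,e_n$, where $\eta$ is any non-increasing cut-off function which is constant near $0$. The position vector is tangent to the cone, so
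\[
\int_{\de^*E_\infty}\eta'(|q|)\,\frac{z}{|q|}\,d\cH^{n-1}=0 .
\]
The integrand has a sign, hence $\de E_\infty\subset\{z=0\}$. As $0\in\de E_\infty$, we conclude that $E_\infty=\{z>0\}$.

Thus $\de E$ is a $C^{1,\alpha}$ hypersurface near $0$. It lies in $\{z\ge\psi(x)\}$, so it is the graph of a function $u\ge\psi$ with $u(0)=0$ and $\nabla u(0)=0$. Near $0$ the characteristic function of $E$ is constant on each side of the graph. It vanishes below the graph because $E\subset\Omega$, and it equals $1$ above because $0\in\de E$.

Let $\zeta$ be a smooth function with compact support in $\{u>\psi\}$. For small $t$ of either sign, replacing $u$ by $u+t\zeta$ gives an admissible set in \eqref{e:phi}. Differentiating at $t=0$, we see that in $\{u>\psi\}$ the function $u$ is a weak solution of the Euler--Lagrange equation for
\[
\cF(x,z,\xi):=\big\langle A(x,z)(-\xi,1),(-\xi,1)\big\rangle^{1/2}+\phi'(0)\int_0^z\sqrt{\det g(x,\tau)}\,d\tau .
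\]
This integrand is smooth and $\nabla^2_\xi\cF(0,0,0)=\Id$. After shrinking the neighborhood, Theorem \ref{t:Schauder}(ii) shows that $u$ is smooth in $\{u>\psi\}$. Expanding the equation $\Div\cF_\xi=\cF_z$ gives \eqref{e:pde} with $a^{ij}=\cF_{\xi_i\xi_j}$. \qed

\section{Optimal regularity}\label{s:opt}

Minimality plays no further role: what remains is a statement about functions.

\begin{proposition}\label{p:C11}
Let $u\in C^{1,\alpha}$ and $\psi\in C^{1,1}$ be defined near $0\in\R^{n-1}$, with $u\ge\psi$ and $u(0)=\psi(0)$. Let $a^{ij}$ and $f$ be of class $C^1$ near $(0,u(0),\nabla u(0))$, with $(a^{ij})$ symmetric and positive definite. If $u$ is of class $C^3$ and solves \eqref{e:pde} in $\{u>\psi\}$, then $u$ is of class $C^{1,1}$ near $0$.
\end{proposition}

\subsection{The auxiliary function}
Fix a small closed ball $\overline{D_R}$, $R\le1$, around which the hypotheses hold, and set
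\[
\Gamma:=\{u=\psi\}\cap\overline{D_R},\qquad L:=a^{ij}(x,u,\nabla u)\,\de_{ij}.
\]
The coefficients of $L$ are in $C^{0,\alpha}(\overline{D_R})$ and satisfy $(a^{ij})\ge\lambda\,\Id$ for some $\lambda>0$. Let $N$ be a Lipschitz constant for $\nabla\psi$. Since $u-\psi$ attains its minimum on $\Gamma$, we have $\nabla u=\nabla\psi$ there. Below, $C$ denotes constants depending only on these data, and in particular not on $y$, $r$ or $K$.

Given $y\in\Gamma$, define
\[
w(x):=u(x)-u(y)-\nabla u(y)\cdot(x-y)+(N+1)\,|x-y|^2 .
\]
Then $w(y)=0$. From $u\ge\psi$, the equality $\nabla u=\nabla\psi$ on $\Gamma$, and $u\in C^{1,\alpha}$, we get
\begin{gather}
w(x)\ge|x-y|^2\quad\text{and}\quad|\nabla w(x)|\le C|x-y|^\alpha\qquad\text{for }x\in\overline{D_R},\label{e:w1}\\
|\nabla w(x)|\le(3N+2)\,|x-y|\qquad\text{for }x\in\Gamma.\label{e:w2}
\end{gather}
In $D_R\setminus\Gamma$, equation \eqref{e:pde} and its derivative in $x_k$ give
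\begin{align*}
Lw&=f(x,u,\nabla u)+2(N+1)\tr a(x,u,\nabla u),\\
Lw_k&=Lu_k=\de_k\big[f(x,u,\nabla u)\big]-\de_k\big[a^{ij}(x,u,\nabla u)\big]\,u_{ij}.
\end{align*}
Since $\nabla^2u=\nabla^2w-2(N+1)\Id$, it follows that
\begin{equation}\label{e:w3}
\|Lw\|_{C^{0,\alpha}}\le C\quad\text{and}\quad|Lw_k|\le C\big(1+|\nabla^2w|^2\big)\qquad\text{in }D_R\setminus\Gamma .
\end{equation}

\subsection{Quadratic growth}

\begin{lemma}\label{l:growth}
There exist $r\in(0,R/2)$ and $K>0$ such that, for every $y\in\Gamma\cap D_r$,
\[
|\nabla w|^2\le Kw\qquad\text{and}\qquad w(x)\le\tfrac K4\,|x-y|^2\qquad\text{in }D_{2r}.
\]
\end{lemma}

\begin{proof}
Set $Q:=|\nabla w|^2-Kw$, a continuous function on $\overline{D_{2r}}$. By \eqref{e:w1} we have $|\nabla w|\le Cr^\alpha$ there. Hence, by \eqref{e:w3}, in $D_{2r}\setminus\Gamma$
\begin{align*}
LQ&=2a^{ij}w_{ki}w_{kj}+2w_k\,Lw_k-K\,Lw\\
&\ge2\lambda|\nabla^2w|^2-Cr^\alpha\big(1+|\nabla^2w|^2\big)-CK .
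\end{align*}
We fix $r$ so small that $Cr^\alpha\le\lambda$, and obtain
\begin{equation}\label{e:LQ}
LQ\ge\lambda|\nabla^2w|^2-\lambda-CK\qquad\text{in }D_{2r}\setminus\Gamma .
\end{equation}

On $\Gamma$ we have $|\nabla w|^2\le(3N+2)^2w$, by \eqref{e:w1} and \eqref{e:w2}. On $\de D_{2r}$ we have $w\ge r^2$ and $|\nabla w|\le C$. So $Q\le0$ on $\Gamma\cup\de D_{2r}$ for all large $K$, uniformly in $y$.

Suppose that the maximum of $Q$ on $\overline{D_{2r}}$ is positive. It is then attained at a point of the open set $D_{2r}\setminus\Gamma$. At that point $\nabla w\ne0$, because $w\ge0$, and
\[
0=\nabla Q=2\,\nabla^2w\,\nabla w-K\,\nabla w .
\]
Thus $K/2$ is an eigenvalue of $\nabla^2w$, and \eqref{e:LQ} yields
\[
0\ \ge\ LQ\ \ge\ \tfrac{\lambda}{4}K^2-\lambda-CK .
\]
This is false for $K$ large. With such a choice of $K$ we have $Q\le0$, which is the first inequality. It says that $|\nabla\sqrt w|\le\sqrt K/2$ in $D_{2r}\setminus\{y\}$. Integrating along the segment from $y$ to $x$ gives the second.
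\end{proof}

\subsection{Proof of Proposition \ref{p:C11}}
Let $x\in D_{r/2}\setminus\Gamma$, let $y\in\Gamma$ be a nearest point to $x$, and put $\rho:=|x-y|$. Since $0\in\Gamma$, we have $\rho<r/2$. Hence $y\in D_r$ and $D_\rho(x)\subset D_r\setminus\Gamma$. By Lemma \ref{l:growth}, the function $w$ associated with $y$ satisfies $0\le w\le K\rho^2$ in $D_\rho(x)$. Theorem \ref{t:Schauder}(i) and \eqref{e:w3} then give $|\nabla^2w(x)|\le C(K+1)$. Therefore $\nabla^2u$ is bounded in $D_{r/2}\setminus\Gamma$, say by $C_0$.

Now take any $x,x'\in D_{r/2}$. If the segment from $x$ to $x'$ misses $\Gamma$, then $|\nabla u(x)-\nabla u(x')|\le C_0|x-x'|$. Otherwise let $y$ and $y'$ be its first and last points in $\Gamma$. Since $\nabla u$ is continuous and equals $\nabla\psi$ at $y$ and $y'$,
\[
|\nabla u(x)-\nabla u(x')|\le C_0|x-y|+N|y-y'|+C_0|y'-x'|\le(C_0+N)\,|x-x'| .
\]
So $\nabla u$ is Lipschitz in $D_{r/2}$. \qed

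\subsection{Proof of Theorems \ref{t:main} and \ref{t:domain}}
Theorem \ref{t:domain} follows by combining Propositions \ref{p:graph} and \ref{p:C11}.

Let $E$ and $B$ be as in Theorem \ref{t:main}, and note that $\rad(E)>0$ because $|E|>0$. If $F\subset B$ and $|F|=|E|$, then
\[
\rad(E)\,\Pe(E)\le\rad(F)\,\Pe(F)\le\rad(E)\,\Pe(F).
\]
Hence Theorem \ref{t:domain} applies with $\Omega=B$. Let $S$ be the set of points of $\de E$ near which $\de E$ is not a $C^{1,1}$ hypersurface. It is a closed subset of the compact set $\overline B$, and it does not meet $\de B$. So $S$ is a compact subset of the open ball $B$, and is contained in $B_{\rad(E)-\delta}(x_0)$ for some $\delta>0$. \qed

\subsection{Further comments}
The explicit mean curvature bounds of \cite[Section 6.2]{MS} can be read off once $u$ is known to be $C^{1,1}$. In the setting of Section \ref{s:C1a}, put $H_0:=\phi'(0)$. Let $H_E$ and $H_\Omega$ be the mean curvatures of $\de E$ and $\de\Omega$, with the sign that makes them positive for small balls. Almost everywhere along the graph,
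\[
\cF_z-\Div\cF_\xi=(H_0-H_E)\sqrt{\det g}.
\]
This expression vanishes in $\{u>\psi\}$. It is non-negative almost everywhere, because \eqref{e:phi} allows all the variations $u+t\zeta$ with $\zeta\ge0$ and small $t\ge0$. Finally, $\nabla^2u=\nabla^2\psi$ almost everywhere on $\Gamma$. Therefore, near $p$,
\[
H_E=H_0\ \text{ on }\de E\cap\Omega,\qquad H_E=H_\Omega\le H_0\ \text{ a.e.\ on }\de E\cap\de\Omega .
\]

\end{document}
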